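\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{url}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of the Surjectivity of the Enots--Wolley Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nichols recently proved the conjecture of Shannon and Sloane that every
integer with two or more distinct prime factors occurs in the Enots--Wolley
sequence. We give a short, elementary proof. We sort the terms by their small
prime factors and count each class by inclusion--exclusion. The only estimate
for primes that we need is $\pi(x)=o(x)$.
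\end{abstract}

\section{Introduction}

Consider the infinite sequences of distinct positive integers with $a_1=1$,
$a_2=2$ and
\[
\gcd(a_n,a_{n-1})>1,\qquad \gcd(a_n,a_{n-2})=1\qquad(n\ge3).
\]
The lexicographically earliest of them is the Enots--Wolley sequence of
Shannon and Sloane \cite{oeis}, which begins
\[
1,2,6,15,35,14,12,33,55,10,18,21,77,\ldots.
\]
It is a companion of the Yellowstone permutation \cite{yellowstone}, in which
the two gcd conditions are interchanged. Let $\omega(m)$ be the number of
distinct primes dividing $m$. The following statement was conjectured in
\cite{oeis} and proved by Nichols \cite{nichols}.

\begin{theorem}[Surjectivity]\label{thm:main}
The terms of the Enots--Wolley sequence are exactly $1$, $2$ and the positive
integers $m$ with $\omega(m)\ge2$, each occurring once.
\end{theorem}

The proof in \cite{nichols}, the only earlier one we know, rests on a weighted
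multigraph of prime exchanges. It requires a fourth-moment estimate, the prime
number theorem and Mertens' estimate. The proof below uses none of these, and
it assumes no earlier result about the sequence.

We keep Nichols's framework. The reduction to a comparison between ``proper''
and ``full'' terms goes back to his work on a binary analogue \cite{binary}.
The closest argument to ours is his treatment \cite{capped} of the variant in
which $\omega(a_n)$ is capped by a constant. There he bounds all full terms by
a multiple of the largest proper term, and counts the proper integers that
must have preceded that term. That count relies on the cap. Our main new step
is to make the comparison separately for each set of small prime factors, with
a separate height for each set, after which no cap is needed. Further
borrowings are credited where they occur.

\section{Preliminaries}

Throughout, $(u,v)$ is the greatest common divisor, $r$ denotes a prime, and
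$\pi(x)$ is the number of primes up to $x$. We use the classical fact that
$\pi(x)=o(x)$, a weak form of Chebyshev's bound \cite[Theorem~7]{hw}.

\subsection{The greedy rule}

For $n\ge3$, call a positive integer $m$ \emph{admissible at step $n$} if it
has the following three properties.
\begin{itemize}
\item \emph{Overlap:} some prime divides both $m$ and $a_{n-1}$.
\item \emph{Disjointness:} $(m,a_{n-2})=1$.
\item \emph{Novelty:} some prime divides $m$ but not $a_{n-1}$.
\end{itemize}
Then $a_n$ is the least integer that is admissible at step $n$ and not yet
used \cite[Theorem~1]{oeis}. We recall the reason. Novelty holds in any
infinite sequence satisfying the two gcd conditions, because a prime common to
$a_n$ and $a_{n+1}$ cannot divide $a_{n-1}$. Conversely, the greedy choice is
always possible. Some prime $g$ divides $a_{n-1}$ but not $a_{n-2}$ (by
novelty, or $g=2$ if $n=3$), and $gr$ is admissible and unused for every large
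prime $r$. So the greedy sequence is infinite, and hence lexicographically
earliest.

In particular $\omega(a_n)\ge2$ for $n\ge3$, and
\begin{equation}\label{eq:greedy}
\text{every $m\le a_n$ that is admissible at step $n$ is one of
$a_1,\ldots,a_n$.}
\end{equation}

\begin{lemma}[Terms have few prime factors]\label{lem:omega}
For all $n\ge1$ we have $\omega(a_n)\le2+\log_2n$.
\end{lemma}
\begin{proof}
We may assume $n\ge3$. Let $g$ and $h$ be primes giving $a_n$ its overlap and
its novelty. The $2^{\omega(a_n)-2}$ squarefree divisors of $a_n$ that are
multiples of $gh$ are all admissible at step $n$. By \eqref{eq:greedy} there
are at most $n$ of them.
\end{proof}

\subsection{Two classical counts}

The first count is Legendre's sieve, and the second is an observation of
Erd\H{o}s \cite{erdos}.

\begin{lemma}[Sieve counts]\label{lem:counts}
Let $y\ge0$ be real.
\begin{enumerate}
\item[\textup{(a)}] Let $R$ be squarefree, let $s\mid R$, and put
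$\delta_s=\frac1s\prod_{r\mid R/s}(1-1/r)$. If $(e,R)=1$, then the number of
positive multiples $m\le y$ of $e$ with $(m,R)=s$ differs from $\delta_sy/e$
by at most $2^{\omega(R)}$.
\item[\textup{(b)}] At most $2^{\pi(z)}\sqrt y$ positive integers $m\le y$
have no prime factor greater than $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we are counting the integers $m=seu\le y$ with $(u,R/s)=1$. Their
number is $\sum_{d\mid R/s}\mu(d)\lfloor y/(sed)\rfloor$, where $\mu$ is the
M\"obius function, and removing each floor costs at most $1$. In (b), write
$m$ as a squarefree number times a square. There are at most $2^{\pi(z)}$
choices for the first factor and at most $\sqrt y$ for the second.
\end{proof}

\subsection{Free, proper and full integers}

We use the terminology of \cite{nichols}, but need it only for a pair of
primes.

\begin{definition}[Types]
Given primes $p<q$, a positive integer is \emph{free}, \emph{proper} or
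\emph{full} according as it is divisible by neither, exactly one or both of
$p$ and $q$. We write $P_N$ and $F_N$ for the numbers of proper and full terms
among $a_1,\ldots,a_N$.
\end{definition}

\section{Proof outline}

The main task is to show that proper terms cannot eventually all have full
predecessors. If they did, we would have $P_N\le F_N+O(1)$. On the other hand,
every full term would be at most about $pH$, where $H$ is the largest proper
term so far, so that $F_N$ would be at most about $H/q$. The proper integers
have density at least $3/(2q)$. We would therefore have a contradiction if
three quarters of the proper integers below $H$ had been used.

When $H=a_n$ is selected, the smaller proper integers have been used unless
they are blocked by a prime factor of $a_{n-2}$ or lack novelty. Large prime
factors block very little, since there are only $O(\log N)$ of them. Small
prime factors might block almost everything. We therefore sort the integers
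into $N^{o(1)}$ classes according to which small primes divide them. In each
class we replace $H$ by the largest proper term at whose selection those small
primes were not blocked. The comparison above then works class by class.

Section~\ref{sec:recurrence} supplies the bound $H\gg N$, which makes the
error terms negligible. Section~\ref{sec:count} carries out the count, and
Section~\ref{sec:finish} deduces the theorem.

\section{Prime recurrence}\label{sec:recurrence}

The next proof adapts the four-term argument of \cite[Lemma~4.4]{nichols}. We
apply it to every block of four terms, and not only to those in which a new
prime appears.

\begin{lemma}[Linear prime recurrence]\label{lem:recurrence}
Let $p$ be a prime and let $U\ge p$. If every multiple of $p$ among
$a_1,\ldots,a_N$ is at most $U$, then $N\le5pU$.
\end{lemma}
\begin{proof}
We show that any four consecutive terms $a_{n-2},a_{n-1},a_n,a_{n+1}$ among
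the first $N$ include one that is at most $pU$. Since the terms are distinct,
this gives $\lfloor N/4\rfloor\le pU$, and so $N\le4pU+3\le5pU$.

We may assume that $p$ divides none of the four terms. Let $i\in\{n,n+1\}$,
and let $r$ be a prime dividing $a_{i-1}$ but not $a_{i-2}$. The integers
$pr,p^2r,p^3r,\ldots$ are admissible at step $i$. The first of them to exceed
$U$ is unused, and it either equals $pr$ or is at most $pU$. Hence
\begin{equation}\label{eq:step}
a_i\le p\max(r,U).
\end{equation}
Let $g$ and $h$ be primes giving $a_n$ its overlap and its novelty. Then
$g\nmid a_{n-2}$, so \eqref{eq:step} gives $gh\le a_n\le p\max(g,U)$. If
$g\le U$, then $a_n\le pU$. Otherwise $h\le p\le U$, and \eqref{eq:step} with
$i=n+1$ and $r=h$ gives $a_{n+1}\le pU$.
\end{proof}

\section{Counting proper and full terms}\label{sec:count}

\begin{proposition}[Proper terms without a full predecessor]\label{prop:main}
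For any primes $p<q$, there are infinitely many $n$ such that $a_n$ is proper
and $a_{n-1}$ is not full.
\end{proposition}

Assume throughout this section that the proposition fails for $p<q$. Fix
$n_0\ge2$ such that every proper $a_n$ with $n\ge n_0$ has a full predecessor.
Then
\begin{equation}\label{eq:pairing}
P_N\le F_N+n_0\qquad\text{for all }N.
\end{equation}
Put $C=\max(a_1,\ldots,a_{n_0+1})$, so that every term greater than $C$ has
index at least $n_0+2$. Implied constants may depend on $p$, $q$ and $n_0$,
but on nothing else.

\subsection{The local structure}

The replacement $w$ in part (b) below is that of \cite[Lemma~5.1]{capped}.

\begin{lemma}[Neighbors and replacements]\label{lem:local}
Under the assumption above, the following hold.
\begin{enumerate}
\item[\textup{(a)}] If $a_n>C$ is proper, then $a_{n-1}$ is full and $a_{n-2}$
is free.
\item[\textup{(b)}] If $a_n>pC$ is full, then there is an earlier proper term
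$w\ge a_n/p$ whose prime factors are those of $a_n$ other than $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
A full term $a_i$ with $i>n_0$ cannot have a proper predecessor, since
$a_{i-2}$ would then be full as well, against disjointness.

In (a), the term $a_{n-1}$ is full by assumption, so $a_{n-2}$ is not proper.
Nor is it full, because it is coprime to $a_n$.

In (b), let $d$ be the largest divisor of $a_n$ coprime to $pq$, and let $w$
be the largest integer of the form $p^jd$ below $a_n$. Then $pw\ge a_n$, and
$j\ge1$ because $pd<a_n$. Every prime factor of $w$ divides $a_n$, so
$(w,a_{n-2})=1$. The term $a_{n-1}$ is free or full. If it is free, the
overlap of $a_n$ comes from a prime factor of $d$, and $p$ gives $w$ novelty.
If it is full, the novelty of $a_n$ comes from a prime factor of $d$, and $p$
gives $w$ overlap. In both cases $w$ is admissible at step $n$, so it is an
earlier term by \eqref{eq:greedy}.
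\end{proof}

\subsection{Sorting by small prime factors}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $N$ be large, and put
\[
k=2+\log_2N,\qquad z=8k,\qquad D=2^{\pi(z)},\qquad
R=\prod_{\substack{r\le z\\ r\ne p,q}}r.
\]
We may assume $z\ge q$. Since $\pi(z)=o(\log N)$, we have $D=N^{o(1)}$.

The \emph{class} of an integer $m$ is $s=(m,R)$. There are
$2^{\omega(R)}\le D$ classes, with densities $\delta_s$ as in
Lemma~\ref{lem:counts}. Define the \emph{height} of the class $s$ by
\[
y_s=\max\{a_n:\ n\le N,\ a_n>C,\ a_n\text{ is proper},\ (a_{n-2},s)=1\},
\]
with $y_s=0$ if this set is empty. Put
\[
H=y_1,\qquad S=\sum_{s\mid R}\delta_sy_s.
\]
Then $y_s\le H$ for every $s$. Also $S\ge\delta_1H\ge H/D$, because each
factor $1-1/r$ of $\delta_1$ is at least $1/2$.

\medskip\noindent\textbf{Step 1: an upper bound for $F_N$.}
Let $f>pC$ be a full term of class $s$ among $a_1,\ldots,a_N$.
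Lemma~\ref{lem:local}(b) gives an earlier proper term $w\ge f/p>C$ with
$s\mid w$. The term two places before $w$ is coprime to $w$, and hence to $s$.
Thus $w\le y_s$, and so
\begin{equation}\label{eq:envelope}
f\le py_s.
\end{equation}
Lemma~\ref{lem:counts}(a), with $e=pq$ and $y=py_s$, now gives
\begin{equation}\label{eq:upper}
F_N\le pC+\sum_{s\mid R}\Bigl(\frac{\delta_sy_s}{q}+D\Bigr)
\le\frac Sq+O(D^2).
\end{equation}

\medskip\noindent\textbf{Step 2: a lower bound for $H$.}
Every multiple of $p$ among $a_1,\ldots,a_N$ is proper or full. By the
definition of $H$ and by \eqref{eq:envelope}, it is at most $p\max(H,C)$.
Lemma~\ref{lem:recurrence} gives $N\le5p^2\max(H,C)$. Since $N$ is large,
\begin{equation}\label{eq:height}
N\le5p^2H.
\end{equation}

\medskip\noindent\textbf{Step 3: a lower bound for $P_N$.}
The proper integers have density
\[
\theta=\frac1p+\frac1q-\frac2{pq}=\frac{p+q-2}{pq}
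\ge\frac{2p-1}{pq}\ge\frac3{2q}.
\]
If $(e,pqR)=1$, then Lemma~\ref{lem:counts}(a), applied to $pe$, $qe$ and
$pqe$, shows that the number of proper multiples of $e$ in class $s$ up to $y$
is $\theta\delta_sy/e+O(D)$.

Fix a class $s$ with $y_s>0$, say $y_s=a_n$. Let $\mathcal B$ be the set of
primes greater than $z$ that divide $a_{n-1}a_{n-2}$. By
Lemma~\ref{lem:omega} we have $|\mathcal B|\le2k$, so
$\sum_{r\in\mathcal B}1/r\le2k/z=1/4$. Let $\mathcal M_s$ be the set of proper
integers $m\le y_s$ of class $s$ with no prime factor in $\mathcal B$. Taking
$e=1$, and then subtracting the count for $e=r$ for each $r\in\mathcal B$, we
obtain
\[
|\mathcal M_s|\ge\frac34\,\theta\delta_sy_s-O(kD)
\ge\frac9{8q}\,\delta_sy_s-O(kD).
\]

Suppose that $m\in\mathcal M_s$ has a prime factor greater than $z$. We check
that $m$ is admissible at step $n$. By Lemma~\ref{lem:local}(a), $a_{n-1}$ is
full and $a_{n-2}$ is free. So $m$ overlaps $a_{n-1}$ through $p$ or $q$. Its
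prime factor greater than $z$ is not in $\mathcal B$, and so gives novelty.
Finally, each prime factor of $m$ is $p$ or $q$, or divides $s$, or exceeds
$z$ and lies outside $\mathcal B$. None of these primes divides $a_{n-2}$,
since $(a_{n-2},s)=1$ by the definition of $y_s$. Hence $m$ is one of
$a_1,\ldots,a_N$, by \eqref{eq:greedy}.

The sets $\mathcal M_s$ are disjoint subsets of $[1,H]$. By
Lemma~\ref{lem:counts}(b), at most $D\sqrt H$ of their members in total have
no prime factor greater than $z$. Summing over $s$ gives
\begin{equation}\label{eq:lower}
P_N\ge\frac{9S}{8q}-O(kD^2)-D\sqrt H.
\end{equation}

\medskip\noindent\textbf{Step 4: the contradiction.}
Substituting \eqref{eq:upper} and \eqref{eq:lower} into \eqref{eq:pairing}
gives $S/(8q)\ll kD^2\sqrt H$. Since $S\ge H/D$, it follows that
$H\ll k^2D^6=N^{o(1)}$. This contradicts \eqref{eq:height} for large $N$.
\end{proof}

\section{From omitted integers to surjectivity}\label{sec:finish}

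The following lemma, and the passage from one omitted integer to omitted
products of two primes, are due to Nichols \cite[Section~9]{nichols}. Using
three primes at the end lets us avoid his analysis of the steps at which new
primes appear.

\begin{lemma}[An omitted integer meets all late terms]\label{lem:cover}
If $\omega(m)\ge2$ and $m$ is not a term, then only finitely many terms are
coprime to $m$.
\end{lemma}
\begin{proof}
At each step at which $m$ is admissible, a new term smaller than $m$ is
selected. So there are only finitely many such steps. If the lemma fails, we
can therefore choose $n_1$ such that $(a_{n_1},m)=1$ and $m$ is not admissible
at any step after $n_1$.

Take primes $p<q$ dividing $m$, and let $a_n$ be any proper term with $n>n_1$.
Let $i$ be the largest index below $n$ with $(a_i,m)=1$. Then $i\ge n_1$, and
each of $a_{i+1},\ldots,a_n$ shares a prime with $m$. At step $i+2$, the
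integer $m$ satisfies overlap and disjointness, so it must fail novelty. That
is, every prime factor of $m$ divides $a_{i+1}$. Hence $a_{i+1}$ is full,
which gives $n\ne i+1$, and $a_{i+3}$ is coprime to $m$, which gives $n<i+3$.
Thus $n=i+2$, and $a_{n-1}$ is full. As this holds for every proper $a_n$ with
$n>n_1$, it contradicts Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The terms are distinct, and $\omega(a_n)\ge2$ for $n\ge3$. Suppose that some
$m$ with $\omega(m)\ge2$ is not a term. By Lemma~\ref{lem:cover}, only
finitely many terms are coprime to $m$. Choose distinct primes $r_1,r_2,r_3$
greater than $m$ and greater than all these terms. The products $r_1r_2$,
$r_1r_3$ and $r_2r_3$ are coprime to $m$, so none of them is a term.

By Lemma~\ref{lem:cover} again, every sufficiently late term shares a prime
with each of these three products. It is therefore divisible by at least two
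of $r_1,r_2,r_3$. For large $n$, the terms $a_n$ and $a_{n-2}$ then have a
common prime factor, which is impossible.
\end{proof}

\section*{Declaration of AI Use}
This paper, including its proofs, was produced by Claude, an AI system made by
Anthropic. No step relies on machine computation.

\begin{thebibliography}{9}

\bibitem{yellowstone}
D.~L. Applegate, H.~Havermann, R.~G. Selcoe, V.~Shevelev, N.~J.~A. Sloane and
R.~Zumkeller, The Yellowstone permutation, \emph{J. Integer Seq.} \textbf{18}
(2015), Article 15.6.7; arXiv:1501.01669.

\bibitem{erdos}
P.~Erd\H{o}s, \"Uber die Reihe $\sum 1/p$, \emph{Mathematica (Zutphen) B}
\textbf{7} (1938), 1--2.

\bibitem{hw}
G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers},
6th ed., Oxford University Press, 2008.

\bibitem{binary}
N.~Nichols, The binary Enots Wolley sequence, arXiv:2207.01448 (2022).

\bibitem{capped}
N.~M. Nichols, Surjectivity of finite rank-capped Enots--Wolley sequences,
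arXiv:2609.14265 (2026).

\bibitem{nichols}
N.~M. Nichols, Surjectivity of the Enots--Wolley sequence, arXiv:2609.18054
(2026).

\bibitem{oeis}
S.~R. Shannon and N.~J.~A. Sloane, Sequence A336957, \emph{The On-Line
Encyclopedia of Integer Sequences}, \url{https://oeis.org/A336957}.

\end{thebibliography}
\end{document}
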